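\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{keytheorem}{Theorem}
\renewcommand{\thekeytheorem}{\Alph{keytheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{keyremark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{Im}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\sph}{\mathsf{S}}
\newcommand{\quot}[1]{X/\!\!/{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
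\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Spherical pairs from extreme weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donovan associated a spherical pair to a simple balanced wall crossing in geometric invariant theory. The existing proofs rest on the window theorem of Halpern-Leistner and Ballard--Favero--Katzarkov. I give a short proof which does not assume it. The functors taking the lowest and highest weight of a complex on the fixed locus are shown directly to be adjoints. This yields the spherical pair, and also the required case of the window theorem, with no use of local cohomology or the quantization theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A perverse schober, in the sense of Kapranov and Schechtman~\cite{KS}, is a categorical analogue of a perverse sheaf. On a disk with one singular point it may be presented as a `spherical pair', meaning two subcategories of a triangulated category subject to four invertibility conditions. The main theorem of Donovan~\cite{Don} produces such a pair from a GIT wall crossing. In this paper I prove that theorem starting from the geometry of the unstable strata and standard facts about derived categories. The whole argument is in Sections~\ref{section windows} and~\ref{section pairs}.

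\subsection{Discussion}

The wall crossing is governed by a one-parameter subgroup $\lambda$, a fixed locus $Z$, and two strata $S_\pm$ which flow to $Z$ in opposite directions. Let $\cC$ be the category of complexes whose $\lambda$-weights on $Z$ lie in a suitable interval $[w,w+\eta]$.

\subsubsection*{Extreme weights} An object of $\cC$ has a lowest and a highest weight part on $Z$. Up to a twist, these are the left and right adjoints of a functor $\iota_-$ which spreads complexes on $Z$ over $S_-$. For $S_+$ they are the same two functors in the opposite order. This is all that the spherical pair requires. The adjunctions come from a graded Nakayama argument, a Koszul complex, and duality for a regular embedding.

\subsubsection*{Windows} The same adjunctions let us remove extreme weights from any complex, at the cost of objects supported on a stratum. The Nakayama argument also shows that the objects so used generate \emph{all} complexes supported there. Since the derived category of the GIT quotient is the Verdier quotient by such complexes, the window theorem follows. In particular, full faithfulness of restriction needs no separate calculation.

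\subsection{Results}

Terminology is recalled in Section~\ref{section background}. Let a connected reductive group $G$ act on a projective-over-affine complex variety $X$. Take a simple balanced wall crossing, with linearization $\cM_0$ on the wall and quotient stacks $\quot{\pm}$ on its two sides. Write $L$ for the centralizer of $\lambda$, and $\cN_\pm$ for the normal bundle of $S_\pm$, of rank $c_\pm$. The following is \cite[Theorem~A]{Don}, together with the more precise assertions of \cite[Section~4]{Don}.

\begin{keytheorem}\label{main}
Suppose that:
\begin{enumerate}
\item[(i)] $X$ is smooth in a $G$-invariant neighbourhood of $Z$;
\item[(ii)] $\omega_X|_Z$ has $\lambda$-weight zero;
\item[(iii)] $G$ is abelian.
\end{enumerate}
Then the strata $S_\pm$ have the same window width $\eta$. For an integer $w$ put
\[
\cC=\big\{F\in\D(X^{\mathrm{ss}}(\cM_0)/G)\ \big|\ \wt F\subseteq[w,w+\eta]\big\},
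\]
and let $\res_\pm\colon\cC\to\D(\quot{\pm})$ be restriction.
\begin{enumerate}
\item[(1)] There are embeddings
\[
\iota_-\colon\D(Z/L)^w\to\cC,\qquad \iota_+\colon\D(Z/L)^{w+\eta}\to\cC
\]
whose images form a spherical pair.
\item[(2)] The induced functor $\sph=\res_+\iota_-\colon\D(Z/L)^w\to\D(\quot{+})$ is spherical.
\item[(3)] The functors $\res_\pm$ have right adjoints $\epsilon_\pm\colon\D(\quot{\pm})\to\cC$. These are embeddings with images $(\im\iota_\pm)^\perp$, and they form a dual spherical pair.
\end{enumerate}
The four equivalences of the spherical pair are
\[
-\otimes\det\cN_\pm|_Z[-c_\pm]\qquad\text{and}\qquad\res_\pm\epsilon_\mp .
\]
\end{keytheorem}

\begin{keyremark}
Assumption (iii) only shortens the exposition: it is removed in Section~\ref{section nonabelian}.
\end{keyremark}

\subsection{Earlier work}

The proof in~\cite{Don} quotes the window theorem~\cite{HL,BFK} and the adjoints found by Halpern-Leistner and Shipman~\cite[Lemma~2.3]{HLS}. It then computes two of the four functors, using equivariant base change and a formality theorem for self-intersections.

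The shortest route I know in the literature avoids that computation. From the window theorem, \cite[Section~3.2]{HLS} obtains a $4$-periodic semi-orthogonal decomposition of $\cC$, and any such decomposition gives a spherical pair by Bodzenta and Bondal~\cite[Proposition~B.3]{BB}; see also~\cite[Section~3]{SV}. Nearly all the work on this route lies in the window theorem. Its proof in~\cite{HL} develops baric decompositions on the stratum and on its thickenings, Koszul systems approximating local cohomology, and an extension of Teleman's quantization theorem~\cite{Tel}. The proof in~\cite{BFK} also goes through the weights of local cohomology. Both papers treat more general situations than ours.

The simplification here is to reverse the order of deduction, proving the adjunctions first and obtaining both the pair and the windows from them. Local cohomology, Koszul systems, quantization and the intersection calculation then all drop out. The individual ingredients have clear antecedents. Lemma~\ref{lemma stratum} is a concrete form of the baric decomposition on a stratum in~\cite[Section~3]{HL}. The formulas of Proposition~\ref{prop adjoints} and the decompositions~\eqref{eq four} are those of~\cite{HLS}, with a shift corrected in~\cite{Don}. Cancelling extreme weights by cones is used for essential surjectivity in~\cite{BFK}, following~\cite{Seg}. Reading off a Verdier quotient from a three-term decomposition follows Orlov's treatment of graded rings~\cite{Orl}. The passage to a spherical functor is the formal argument of~\cite{HLS,KS}.

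\section{A simple case}

This section is only an illustration. For the Atiyah flop, $X=\mathbb{C}^4$ and $G=\mathbb{C}^*$, with coordinate functions $x_1,x_2$ of weight $1$ and $y_1,y_2$ of weight $-1$. The strata are $S_-=\{x=0\}$ and $S_+=\{y=0\}$, the fixed locus is the origin, and $\eta=2$. Take $w=0$, and write $\cO\langle k\rangle$ for the free module on a generator of weight $k$. Then $\cC$ consists of the complexes built from $\cO\langle0\rangle$, $\cO\langle1\rangle$ and $\cO\langle2\rangle$. It contains the Koszul complexes
\begin{align*}
\cO_{S_-}&\simeq\big[\,\cO\langle2\rangle\to\cO\langle1\rangle^{\oplus2}\to\cO\langle0\rangle\,\big],\\
\cO_{S_+}\langle2\rangle&\simeq\big[\,\cO\langle0\rangle\to\cO\langle1\rangle^{\oplus2}\to\cO\langle2\rangle\,\big].
\end{align*}
Each has exactly one generator of weight $0$ and one of weight $2$. Given $F\in\cC$, a map from $F$ to shifted copies of $\cO_{S_-}$ cancels its generators of weight $0$, and a map in the other direction cancels those of weight $2$. The second complex does the same with the two weights interchanged. This gives four decompositions of $\cC$, which are generalized in~\eqref{eq four}.

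\section{Background}\label{section background}

\subsection{Spherical pairs}

I write $\cE=\langle\cE_1,\dots,\cE_n\rangle$ when the $\cE_i$ generate $\cE$ as a triangulated category and $\Hom(\cE_i,\cE_k)=0$ for $i>k$. The left and right adjoints of a functor $\delta$ are denoted by ${}^*\delta$ and $\delta^*$. Recall that an exact embedding $\delta$ into $\cE$ gives
\begin{equation}\label{eq sod}
\cE=\langle\im\delta,\ \ker{}^*\delta\rangle,\qquad\cE=\langle\ker\delta^*,\ \im\delta\rangle,
\end{equation}
whenever the respective adjoint exists. If both exist, $\im\delta$ is \emph{admissible}.

\begin{definition}[\cite{KS,Don}]\label{def pair}
Take decompositions $\cE=\langle\im\gamma_\pm,\im\delta_\pm\rangle$, for embeddings $\gamma_\pm$ and $\delta_\pm$, such that the four functors
\[
\delta_+^*\delta_-,\qquad\delta_-^*\delta_+,\qquad{}^*\gamma_+\gamma_-,\qquad{}^*\gamma_-\gamma_+
\]
are equivalences. The $\im\delta_\pm$ form a \emph{spherical pair} if they are admissible. Dually, the $\im\gamma_\pm$ form a \emph{dual spherical pair} if they are admissible.
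\end{definition}

Let $\sph$ be a functor between idempotent complete dg-enhanced categories which has both adjoints, all three being defined on the enhancements. Then $\sph$ is \emph{spherical} if and only if the cones of the counit $\sph\sph^*\to\Id$ and the unit $\Id\to\sph^*\sph$ are equivalences \cite[Theorem~1.1]{AL}. All functors below are built from derived pullbacks, pushforwards, tensor products, weight summands and inverses of equivalences, so they lift to the usual enhancements.

\subsection{Results from GIT}\label{section GIT}

Let $\cM_\pm$ be the linearizations on the two sides of the wall, and put $\quot{\pm}=X^{\mathrm{ss}}(\cM_\pm)/G$. The wall crossing is \emph{simple balanced} if each complement $X^{\mathrm{ss}}(\cM_0)-X^{\mathrm{ss}}(\cM_\pm)$ is a single Kempf--Ness stratum $S_\pm$, and these two strata have the same fixed locus $Z$ and inverse one-parameter subgroups $\lambda_-=\lambda$, $\lambda_+=\lambda^{-1}$. As in~\cite{HL}, strata are connected.

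From now on, $X$ denotes $X^{\mathrm{ss}}(\cM_0)$. Until Section~\ref{section nonabelian} the group $G$ is a torus, so $L=G$ and
\[
S_\pm=\big\{x\in X\ \big|\ \textstyle\lim_{t\to0}\lambda_\pm(t)x\in Z\big\}.
\]
These are closed in $X$. Write $j_\pm\colon S_\pm\to X$ and $\sigma_\pm\colon Z\to S_\pm$ for the inclusions, and $\pi_\pm\colon S_\pm\to Z$ for the limit maps. A function $f$ has weight $n$ if $f(\lambda(t)^{-1}x)=t^nf(x)$. Under assumption~(i), the theorem of Bia\l{}ynicki-Birula gives the following; see \cite[Theorem~4.1]{Bia} and \cite[Section~2.1, Lemma~2.7]{HL}.
\begin{enumerate}
\item[(G1)] The varieties $Z$ and $S_\pm$ are smooth, and $X$ is smooth near $S_\pm$.
\item[(G2)] The map $\pi_\pm$ is a bundle of affine spaces. The algebra $\pi_{\pm*}\cO_{S_\pm}$ has non-positive $\lambda_\pm$-weights, and its weight zero part is $\cO_Z$.
\item[(G3)] The parts of $\Omega_X|_Z$ of positive, zero and negative $\lambda$-weight are $\cN_-^\vee|_Z$, $\Omega_Z$ and $\cN_+^\vee|_Z$ respectively.
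\end{enumerate}
The \emph{window width} $\eta_\pm$ is the $\lambda_\pm$-weight of $\det\cN_\pm^\vee|_Z$. By (G3) the $\lambda$-weight of $\omega_X|_Z$ is $\eta_--\eta_+$, so assumption~(ii) says that $\eta_-=\eta_+$.

\subsection{Derived categories}\label{section derived}

All sheaves are equivariant and all functors are derived. I abbreviate the bounded coherent derived category $\D(X/G)$ to $\D(X)$, and similarly for other spaces. As $\lambda$ acts trivially on $Z$, we have an orthogonal splitting $\D(Z)=\bigoplus_k\D(Z)^k$ by weight. For a complex $F$ on $X$ or on a stratum, let $F^k$ be the weight $k$ summand of $F|_Z$, and put
\[
\wt F=\{k\mid F^k\neq0\}.
\]
This set is finite, because $F|_Z$ is bounded by (G1).

Two general facts will be used. Let $j\colon S\to X$ be an invariant closed subvariety.
\begin{enumerate}
\item[(D1)] If $j$ is a regular embedding of codimension $c$ with normal bundle $\cN$, then $j_*$ has right adjoint $j^*(-)\otimes\det\cN[-c]$ \cite[III, Corollary~7.3]{Har}. This holds equivariantly, as it comes from the canonical isomorphisms $j^*F\otimes j^!\cO_X\to j^!F$ and $\mathcal{E}xt^c(\cO_S,\cO_X)\cong\det\cN$.
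\item[(D2)] Restriction identifies $\D(X-S)$ with the Verdier quotient of $\D(X)$ by the subcategory $\D_S(X)$ of complexes supported on $S$. Indeed the abelian category of equivariant coherent sheaves on $X-S$ is the corresponding Serre quotient \cite[Section~2]{Tho}, and bounded derived categories take Serre quotients to Verdier quotients \cite[Theorem~3.2]{Miy}.
\end{enumerate}

\section{Windows}\label{section windows}

In this section I fix one of the two strata and drop the signs. Weights are taken for its own one-parameter subgroup. Put
\[
\iota=j_*\pi^*\colon\D(Z)\to\D(X),\qquad
\cW[a,b]=\{F\in\D(X)\mid\wt F\subseteq[a,b]\}.
\]

\begin{lemma}\label{lemma stratum}
Let $M,M'\in\D(S)$.
\begin{enumerate}
\item[(1)] $M$ lies in the triangulated category generated by the $\pi^*\D(Z)^k$ with $k\in\wt M$.
\item[(2)] If $\wt M\subseteq[k,\infty)$ and $\wt M'\subseteq(-\infty,k]$ for some $k$, then restriction $\Hom(M,M')\to\Hom(M|_Z,M'|_Z)$ is bijective.
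\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\pi$ is affine, $M$ is a complex of graded modules over $\cA=\pi_*\cO_S$. Write $M_n\in\D(Z)^n$ for its graded pieces, and call $n$ a \emph{degree} of $M$ if $M_n\neq0$. By (G2) and finite generation, the degrees are bounded above. If they are all less than $b$, then so are the elements of $\wt M$: locally on $Z$, each cohomology module of $M$ has a free resolution with all generators in degrees less than $b$.

Suppose that $M\neq0$, and let $b$ be its largest degree. The natural map $\pi^*M_b=\cA\otimes M_b\to M$ is an isomorphism in degrees $\geq b$. So its cone $Q$ has degrees, and hence weights, less than $b$. The triangle
\[
M_b\to M|_Z\to Q|_Z
\]
now shows that $\wt M=\{b\}\sqcup\wt Q$. Induction on the size of $\wt M$ gives the claim.

(2) By (1) and the five lemma, we may take $M=\pi^*E$ and $M'=\pi^*E'$, where $E$ and $E'$ have single weights $l\geq l'$. Then
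\[
\Hom(\pi^*E,\pi^*E')=\Hom(E,\cA\otimes E')=\Hom(E,E'),
\]
because the negative part of $\cA$ contributes only weights below $l$. Thus $\pi^*$ is bijective on $\Hom(E,E')$, and restriction is its inverse since $\pi\sigma=\mathrm{id}$.
\end{proof}

\begin{lemma}\label{lemma koszul}
For $E\in\D(Z)^k$ we have $\wt\iota E\subseteq[k,k+\eta]$, and the counit $j^*j_*\pi^*E\to\pi^*E$ induces an isomorphism $(\iota E)^k\to E$.
\end{lemma}

\begin{proof}
Both claims are stable under shifts and cones, so we may suppose that $E$ is a sheaf. The Koszul complex of local equations for $S$ has zero differential after tensoring with the sheaf $\pi^*E$. Hence the cohomology sheaves of $j^*j_*\pi^*E$ are canonically
\[
\mathcal{H}^{-i}=\pi^*E\otimes\textstyle\bigwedge^i\cN^\vee,\qquad0\leq i\leq c,
\]
and the counit is the projection to $\mathcal{H}^0$. The derived restriction of $\mathcal{H}^{-i}$ to $Z$ is $E\otimes\bigwedge^i\cN^\vee|_Z$. The weights of $\cN^\vee|_Z$ are positive with sum $\eta$, so for $i>0$ this has weights in $[k+1,k+\eta]$.
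\end{proof}

The next proposition says that either extreme weight can be removed. Write $\cB_k=\iota\,\D(Z)^k$.

\begin{proposition}\label{prop adjoints}
The functor $\iota$ is fully faithful on each $\D(Z)^k$. If $b-a\geq\eta$, then:
\begin{enumerate}
\item[(1)] $\iota\colon\D(Z)^a\to\cW[a,b]$ has left adjoint $F\mapsto F^a$;
\item[(2)] $\iota\colon\D(Z)^{b-\eta}\to\cW[a,b]$ has right adjoint $F\mapsto F^b\otimes\det\cN|_Z[-c]$;
\item[(3)] $\cW[a,b]=\big\langle\cB_a,\ \cW[a+1,b]\big\rangle=\big\langle\cW[a,b-1],\ \cB_{b-\eta}\big\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both functors land in $\cW[a,b]$ by Lemma~\ref{lemma koszul}. Let $F\in\cW[a,b]$. For $E\in\D(Z)^a$, Lemma~\ref{lemma stratum}(2) gives
\[
\Hom(F,\iota E)=\Hom(j^*F,\pi^*E)=\Hom(F^a,E).
\]
This proves (1). The counit of this adjunction is the isomorphism of Lemma~\ref{lemma koszul}, so $\iota$ is fully faithful on $\D(Z)^a$, and $a$ was arbitrary.

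The weights of $j^*F\otimes\det\cN$ are at most $b-\eta$. So for $E\in\D(Z)^{b-\eta}$, (D1) and Lemma~\ref{lemma stratum}(2) give
\begin{align*}
\Hom(\iota E,F)&=\Hom\big(\pi^*E,\ j^*F\otimes\det\cN[-c]\big)\\
&=\Hom\big(E,\ F^b\otimes\det\cN|_Z[-c]\big).
\end{align*}
This proves (2). The kernels of the two adjoints are $\cW[a+1,b]$ and $\cW[a,b-1]$, so (3) is an instance of~\eqref{eq sod}.
\end{proof}

We can now deduce the case of the window theorem~\cite{HL,BFK} that we need.

\begin{theorem}\label{theorem window}
For every integer $v$, restriction is an equivalence from $\cW=\cW[v,v+\eta-1]$ to $\D(X-S)$.
\end{theorem}

\begin{proof}
For $a\leq v$ and $b\geq v+\eta-1$, repeated use of Proposition~\ref{prop adjoints}(3) gives
\[
\cW[a,b]=\langle\cB_a,\dots,\cB_{v-1},\ \cW,\ \cB_v,\dots,\cB_{b-\eta}\rangle.
\]
Any finite set of objects of $\D(X)$ lies in such a $\cW[a,b]$. Therefore
\[
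\D(X)=\langle\cT_{<},\ \cW,\ \cT_{\geq}\rangle,
\]
where $\cT_<$ and $\cT_\geq$ are generated by the $\cB_k$ with $k<v$ and $k\geq v$ respectively. Let $\cT$ be generated by all the $\cB_k$. The projection $q\colon\D(X)\to\cW$ kills $\cT$ and is the identity on $\cW$, and there are natural maps $F\to F'\leftarrow qF$ with cones in $\cT_\geq$ and $\cT_<$. So $q$ induces an inverse to $\cW\to\D(X)/\cT$.

By (D2) it remains to see that $\cT=\D_S(X)$. Clearly $\cT\subseteq\D_S(X)$. Conversely, $\D_S(X)$ is generated by sheaves supported on $S$. Powers of the ideal of $S$ give each of these a finite filtration with quotients of the form $j_*M$, and $j_*M\in\cT$ by Lemma~\ref{lemma stratum}(1).
\end{proof}

\section{Spherical pairs}\label{section pairs}

From here on all weights are $\lambda$-weights. Section~\ref{section windows} applies as written to $S_-$. It applies to $S_+$ after negating weights, which exchanges lowest with highest.

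\begin{proof}[Proof of Theorem~\ref{main}]
We saw in Section~\ref{section GIT} that $\eta_-=\eta_+=\eta$. We have $\cC=\cW[w,w+\eta]$. Put
\[
\cG_-=\cW[w,w+\eta-1],\quad\cG_+=\cW[w+1,w+\eta],\quad\Lambda_\pm=\det\cN_\pm|_Z[-c_\pm].
\]
By Proposition~\ref{prop adjoints}, the functors $\iota_\pm=j_{\pm*}\pi_\pm^*$ embed $\D(Z)^w$ (for the sign $-$) and $\D(Z)^{w+\eta}$ (for the sign $+$) in $\cC$, with adjoints
\begin{equation}\label{eq adjoints}
\begin{aligned}
{}^*\iota_-F&=F^w,&\qquad\iota_-^*F&=F^{w+\eta}\otimes\Lambda_-,\\
{}^*\iota_+F&=F^{w+\eta},&\iota_+^*F&=F^w\otimes\Lambda_+.
\end{aligned}
\end{equation}
By the same proposition,
\begin{equation}\label{eq four}
\cC=\langle\cG_-,\im\iota_-\rangle=\langle\im\iota_-,\cG_+\rangle=\langle\cG_+,\im\iota_+\rangle=\langle\im\iota_+,\cG_-\rangle.
\end{equation}
In particular all four subcategories are admissible.

\medskip
\emph{Parts \textup{(1)} and \textup{(3)}.} Comparing the entries of~\eqref{eq adjoints} gives
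\begin{equation}\label{eq ab}
\iota_\pm^*\iota_\mp\cong({}^*\iota_\mp\iota_\mp)(-)\otimes\Lambda_\pm\cong-\otimes\Lambda_\pm .
\end{equation}
These are equivalences, since $\Lambda_\pm$ is a shifted line bundle of weight $\pm\eta$.

By Theorem~\ref{theorem window}, each of $\res_-$ and $\res_+$ is an equivalence on each of $\cG_-$ and $\cG_+$. Let $\epsilon_\pm\colon\D(\quot{\pm})\to\cC$ be the inverse of $\res_\pm|_{\cG_\pm}$. Since $\res_\pm$ kills $\im\iota_\pm$, the projection of $\cC=\langle\cG_\pm,\im\iota_\pm\rangle$ onto $\cG_\pm$ is $\epsilon_\pm\res_\pm$. Thus ${}^*\epsilon_\pm=\res_\pm$, and there are triangles
\begin{equation}\label{eq triangles}
\iota_\pm\iota_\pm^*\xrightarrow{\ \text{counit}\ }\Id\xrightarrow{\ \text{unit}\ }\epsilon_\pm\res_\pm .
\end{equation}
The functors ${}^*\epsilon_\pm\epsilon_\mp=\res_\pm\epsilon_\mp$ are equivalences, because $\res_\pm$ is an equivalence on $\cG_\mp$. So Definition~\ref{def pair} holds with $\delta_\pm=\iota_\pm$ and $\gamma_\pm=\epsilon_\pm$. This proves (1), (3), and the formulas for the four equivalences.

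\medskip
\emph{Part \textup{(2)}.} The functor $\sph=\res_+\iota_-$ has right adjoint $\iota_-^*\epsilon_+$. It also has a left adjoint: $\iota_-$ has one by~\eqref{eq adjoints}, and the decomposition $\langle\im\iota_+,\cG_-\rangle$ shows as above that the inverse of $\res_+|_{\cG_-}$ is left adjoint to $\res_+$. Apply $\res_+(-)\,\epsilon_+$ to the triangle~\eqref{eq triangles} with sign $-$, and $\iota_-^*(-)\,\iota_-$ to the one with sign $+$. As $\epsilon_+$ and $\iota_-$ are embeddings, we obtain triangles
\begin{gather*}
\sph\sph^*\xrightarrow{\ \text{counit}\ }\Id\longrightarrow(\res_+\epsilon_-)(\res_-\epsilon_+),\\
(\iota_-^*\iota_+)(\iota_+^*\iota_-)\longrightarrow\Id\xrightarrow{\ \text{unit}\ }\sph^*\sph .
\end{gather*}
Each bracketed functor is an equivalence, so $\sph$ is spherical.
\end{proof}

\begin{remark}
Theorem~\ref{theorem window} is needed only to identify $\cG_\pm$ with the categories of the GIT quotients. Indeed, the left and right orthogonals of an admissible subcategory $\cE\subseteq\cC$ are both equivalent to $\cC/\cE$, so the two projections between them are equivalences. Hence~\eqref{eq four} alone shows that the $\im\iota_\pm$ form a spherical pair, and that the $\cG_\pm$ form one in both senses of Definition~\ref{def pair}; compare \cite[Proposition~B.3]{BB}.
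\end{remark}

\section{Non-abelian groups}\label{section nonabelian}

This section is not needed for Theorem~\ref{main}. It shows that the brevity of the proof does not depend on assumption~(iii). The decompositions~\eqref{eq four} are known in this generality~\cite{HLS}, while the calculation behind~\eqref{eq ab} was carried out in~\cite{Don} for abelian groups only.

\begin{proposition}
Theorem~\ref{main} holds for any connected reductive group $G$.
\end{proposition}

\begin{proof}
We use the description of strata in \cite[Section~2.1, Lemma~2.7 and equation~(4)]{HL}. Each stratum satisfies $S/G\cong Y/P$. Here $Y$ is the attracting set of $Z$, and $P=R\rtimes L$ is the parabolic subgroup of the given one-parameter subgroup, with unipotent radical $R$. Property (G1) holds, (G2) and (G3) hold with $Y_\pm$ in place of $S_\pm$, and the conormal bundle of $S$ has positive weights on $Z$. The width $\eta_\pm$ is the $\lambda_\pm$-weight of $\det\cN^\vee_{Y_\pm}X|_Z$ minus the sum of the positive $\lambda_\pm$-weights of $\operatorname{Lie}G$. That sum is the same for both signs, so again $\eta_-=\eta_+$.

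Now read $\D(Z)$ as $\D(Z/L)$, and $\sigma$, $\pi$ as the maps between $Z/L$ and $Y/P$. The only change in Sections~\ref{section windows} and~\ref{section pairs} is that $\pi$ is no longer affine, which affects the proof of Lemma~\ref{lemma stratum}. For $M\in\D(Y/P)$, let $\overline M$ be the underlying $L$-equivariant complex of graded modules over the algebra $\cA$ of functions on $Y$. Define the degrees of $M$ and the pieces $M_n$ using $\overline M$. Then $\pi_*M$ is the cohomology of $R$ with coefficients in $\overline M$, computed by the normalized cochain complex
\[
\overline M\to\mathfrak m\otimes\overline M\to\mathfrak m^{\otimes2}\otimes\overline M\to\cdots,
\]
where $\mathfrak m\subset\cO(R)$ is the ideal of the identity. The one-parameter subgroup contracts $R$, so $\mathfrak m$ has negative weights. Hence if the degrees of $M$ are at most $b$, the map $\pi_*M\to\overline M$ is an isomorphism in weights $\geq b$. This provides the map $\pi^*M_b\to M$ in part (1) of the lemma, and the equality $\Hom(\pi^*E,\pi^*E')=\Hom(E,\cA\otimes E')$ for $l\geq l'$ in part (2). The rest is unchanged.
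\end{proof}

\end{document}
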